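\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ol{\overline}
\def\e{\epsilon}
\def\p{\partial}
\def\dbar{\overline{\partial}}
\def\ii{{\sqrt{-1}}}
\def\vv<#1,#2>{\left\langle#1,#2\right\rangle}
\def\ord{{\rm ord}}
\def\Hess{{\rm Hess}}
\def\Re{{\rm Re}\,}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\B{{\mathbb B}}
\newcommand\Lv{{\mathcal L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Sharp conditions for the three circle theorem]{Sharp curvature conditions for the three circle theorem on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we give a necessary and sufficient condition for the three circle theorem for pluri-subharmonic functions on complete almost Hermitian manifolds. On Hermitian manifolds, we prove that a stronger three circle theorem, in which the center moves, is equivalent to nonnegativity of the Chern bisectional curvature. As applications, we obtain a Liouville theorem and the sharp dimension estimate with rigidity, without any assumption on the torsion. We also find the optimal torsion constants in the three circle theorem of Yu and Zhang and in its converse, and show that no local condition characterizes the three circle theorem on Hermitian manifolds. Finally, we show that positive Chern holomorphic sectional curvature implies neither a vanishing order estimate nor the Liouville theorem for pluri-subharmonic functions.
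\end{abstract}
\maketitle

\section{Introduction}
Hadamard's three circle theorem was carried over to K\"ahler geometry by Liu \cite{Liu}. He used it to weaken the curvature assumption in the Liouville theorem of Ni-Tam \cite{NT} and in the sharp dimension estimate of Ni \cite{Ni} and Chen-Fu-Yin-Zhu \cite{CFYZ}. We study what becomes of Liu's theorem when the K\"ahler condition is dropped.

All manifolds are connected. We write $r(\cdot,\cdot)$ for the distance, $r_o=r(o,\cdot)$, and $M_o(u,r)=\max_{\{r_o\leq r\}}u$. A complete almost Hermitian manifold \emph{satisfies the three circle theorem} if $\log M_o(|f|,r)$ is convex in $\log r$ for every nonzero holomorphic function $f$ on every ball $B_o(R)$.
\begin{thm}[Liu \cite{Liu}]\label{thm-Liu}
For a complete K\"ahler manifold, the three circle theorem is equivalent to nonnegativity of the holomorphic sectional curvature.
\end{thm}

On an almost Hermitian manifold $(M^{2n},J,g)$, let $\nabla$ be the Levi-Civita connection, with curvature $R^L$, and let $D$ be the Chern connection, with curvature $R$ and torsion $\tau$. When $J$ is integrable, for $c\in\R$ and a unit vector $X$ put
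\begin{equation}
H_c(X)=R_{1\bar11\bar1}-c\sum_{i=2}^n|\tau_{i1}^1|^2,
\end{equation}
where $e_1=\frac1{\sqrt2}(X-\ii JX),e_2,\cdots,e_n$ is a unitary frame. Then $H_0$ and $H_{1/2}$ are the holomorphic sectional curvatures of $D$ and $\nabla$.
\begin{thm}[Yu-Zhang \cite{YZ}]\label{thm-YZ}
For a complete Hermitian manifold, $H_1\geq0$ implies the three circle theorem, and the three circle theorem implies $H_{-1}\geq0$.
\end{thm}
The main theorem of \cite{YZ} is more general than the first implication. It treats almost Hermitian manifolds with a radial lower bound for
$$H(X)=R^L(X,JX,JX,X)-\|(\nabla_XJ)X\|^2,$$
which is $H_1(X)$ in the Hermitian case. However, $H_1\geq0$ does not follow from nonnegativity of the Chern bisectional curvature. It fails for every non-K\"ahler Chern-flat metric. Recently, Miao-Wu-Yang \cite{MWY} proved Liouville theorems for holomorphic functions under nonnegative second Chern-Ricci curvature and a growth condition on the torsion. Li-Wu-Yang \cite{LWY} proved the sharp dimension estimate on complete Chern-flat manifolds with arbitrary torsion, by using the flows of a parallel holomorphic frame.

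We first replace the hypothesis in \cite{YZ} by a necessary and sufficient one. For a tangent vector $Z$, define the vector $\sigma(Z)$ by
$$2\langle\sigma(Z),W\rangle=\langle\tau(W,Z),Z\rangle+\langle\tau(W,JZ),JZ\rangle\quad\text{for all }W.$$
\begin{defn}
Let $\gamma:[0,l]\to M$ be a normal geodesic, $T=\gamma'(l)$, and
$$I(X)=\int_0^l\left(\|\nabla_{\gamma'}X\|^2-\langle\nabla_{\gamma'}X,\gamma'\rangle^2-R^L(X,\gamma',\gamma',X)\right)dt.$$
Define
\begin{equation}\label{eq-lambda}
\lambda(\gamma)=\inf\left\{I(X)+I(Y)-2\langle\sigma(X(l)),T\rangle\right\}\in[-\infty,+\infty).
\end{equation}
The infimum is over the smooth (equivalently, $W^{1,2}$) vector fields $X,Y$ along $\gamma$ with $X(0)=Y(0)=0$, $Y(l)=JX(l)$, $\langle X(l),T\rangle=1$ and $\langle Y(l),T\rangle=0$.
\end{defn}
\begin{thm}\label{thm-criterion}
Let $(M^{2n},J,g)$ be a complete almost Hermitian manifold, $0<R_0\leq+\infty$, and $v\in C^2((0,R_0))$ with $v'>0$. The following are equivalent.
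\begin{enumerate}
\item $v''(l)+\lambda(\gamma)v'(l)\leq0$ for every normal minimal geodesic $\gamma$ of length $l<R_0$.
\item $M_o(u,r)$ is convex in $v(r)$ for $r\in(0,R)$, for all $o\in M$, $R\leq R_0$ and pluri-subharmonic $u$ on $B_o(R)$.
\end{enumerate}
To get (2) for one center $o$, it suffices to have (1) for the geodesics starting at $o$. If $J$ is integrable and the balls of radius less than $R_0$ are Stein, then (2) is equivalent to its special case $u=\log|f|$ with $f$ holomorphic.
\end{thm}
The three circle theorems of \cite{YZ} for holomorphic and pluri-subharmonic functions correspond to the test fields $X=\phi\gamma'$ and $Y=\phi J\gamma'$ (see Remark \ref{rem-YZ}).

The next result is a Hermitian counterpart of Theorem \ref{thm-Liu} in which the torsion does not appear.
\begin{thm}\label{thm-bisec}
For a complete Hermitian manifold $M$, the following are equivalent.
\begin{enumerate}
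\item The Chern bisectional curvature is nonnegative: $R(\xi,\bar\xi,\eta,\bar\eta)\geq0$ for all $(1,0)$-vectors $\xi,\eta$.
\item For every pluri-subharmonic $u$ on an open set $\Omega\subset M$, the function $U(p,\zeta)=M_p(u,|\zeta|)$ is pluri-subharmonic on
$$\{(p,\zeta)\in\Omega\times\C\ |\ |\zeta|<r(p,M\setminus\Omega)\}.$$
\end{enumerate}
In particular, (1) implies the three circle theorem, for holomorphic and for pluri-subharmonic functions.
\end{thm}
On $\C^n$, property (2) is classical and underlies Kiselman's treatment of Lelong numbers \cite{Ki}. On K\"ahler manifolds, it is close in spirit to the pseudoconvexity results for the distance to the boundary of a domain (see \cite{El}).

Let $\mathcal O_d(M)$ be the space of holomorphic functions with $|f|\leq C(1+r_o)^d$ for some $C$, and let $\deg f=\inf\{d>0\ |\ f\in\mathcal O_d(M)\}$. The following corollary extends the results of \cite{NT,Ni,CFYZ} mentioned above to all Hermitian metrics. The estimate \eqref{eq-dim} for vanishing Chern curvature is due to \cite{LWY}.
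\begin{cor}\label{cor-dim}
Let $(M^{2n},J,g)$ be a complete noncompact Hermitian manifold with nonnegative Chern bisectional curvature, and $o\in M$. Then,
\begin{enumerate}
\item a pluri-subharmonic function with $\liminf_{r\to+\infty}M_o(u,r)/\log r\leq0$ is constant;
\item $\ord_o(f)\leq\deg f$ for every nonzero $f\in\mathcal O_d(M)$;
\item for every $d>0$,
\begin{equation}\label{eq-dim}
\dim\mathcal O_d(M)\leq\dim\mathcal O_d(\C^n),
\end{equation}
with equality for some positive integer $d$ only when $M$ is holomorphically isometric to $\C^n$.
\end{enumerate}
\end{cor}

In view of Theorem \ref{thm-Liu}, one would like to close the gap in Theorem \ref{thm-YZ} by a single curvature inequality, the natural candidate being $H_0\geq0$. We find the best constant on each side, and the two constants differ.
\begin{thm}\label{thm-optimal}
Let $n\geq2$ and $c\in\R$. In the class of complete Hermitian manifolds of complex dimension $n$, the following hold.
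\begin{enumerate}
\item $H_c\geq0$ implies the three circle theorem if and only if $c\geq1$. For each $c<1$, there is a counterexample on $\C^n$ with $H_c>0$.
\item The three circle theorem implies $H_c\geq0$ if and only if $c\leq-\frac14$.
\item Every germ of a Hermitian metric at $0\in\C^n$ with $H_{-1/4}>0$ extends to a complete Hermitian metric on $\C^n$ satisfying the three circle theorem.
\end{enumerate}
\end{thm}
By (3), each point of the counterexample for $c=0$ has a neighborhood that embeds holomorphically and isometrically into a complete manifold satisfying the three circle theorem. Hence \emph{no local condition on the metric characterizes the three circle theorem on complete Hermitian manifolds of complex dimension $n\geq2$.}

For $c=0$, the main consequences of the three circle theorem fail as well.
\begin{thm}\label{thm-large}
Let $n\geq2$ and $\e>0$.
\begin{enumerate}
\item There is a complete Hermitian manifold of complex dimension $n$ with $H_0\geq1$ that carries a nonconstant bounded continuous pluri-subharmonic function.
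\item There are a complete Hermitian manifold $M$ of complex dimension $n$ with $H_0>0$ and a nonzero $f\in\mathcal O_{1+\e}(M)$ with $\sup_{x\in M}\ord_x(f)=+\infty$.
\end{enumerate}
\end{thm}
We do not decide whether $H_0\geq0$ alone implies \eqref{eq-dim}, or the Liouville theorem for bounded holomorphic functions.

The paper is organized as follows. Section 2 contains preliminaries and estimates for $\lambda(\gamma)$. Theorem \ref{thm-criterion} is proved in Section 3, and Theorem \ref{thm-bisec} and Corollary \ref{cor-dim} in Section 4. Sections 5 and 6 are devoted to Theorem \ref{thm-optimal} and Theorem \ref{thm-large}.

\section{Preliminaries on the Levi form of the distance function}
Let $(M^{2n},J,g)$ be a complete almost Hermitian manifold. For a real $C^2$ function $u$, put $\Lv u(Z)=\p\dbar u(\xi,\bar\xi)$ with $\xi=Z-\ii JZ$. The comparison of the Hessians of $D$ and $\nabla$ in \cite[Section 2]{YZ} gives
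\begin{equation}\label{eq-Levi}
\Lv u(Z)=\Hess(u)(Z,Z)+\Hess(u)(JZ,JZ)-2\langle\sigma(Z),\nabla u\rangle,
\end{equation}
where $\Hess(u)=\nabla du$. So
\begin{equation}\label{eq-chain}
\Lv(F(u))(Z)=F'\,\Lv u(Z)+F''\left(du(Z)^2+du(JZ)^2\right).
\end{equation}
Consider an upper semicontinuous $u$ that is not identically $-\infty$ on any open set. We call it pluri-subharmonic if $\Lv\phi\geq0$ at $x$ whenever $\phi\in C^2$ and $u-\phi$ has a finite local maximum at $x$. On a complex manifold this is the usual notion. In general, the class is closed under finite maxima. It contains the $C^2$ functions with $\Lv u\geq0$, and the functions $\log\sum|f_i|^2$ with $f_i$ holomorphic and not all zero.

Note that $\langle\sigma(Z),W\rangle=\langle\tau'(W,Z),Z\rangle$, where
$$\tau'(W,Z)=\tfrac12\left(\tau(W,Z)-J\tau(W,JZ)\right)$$
is skew-symmetric and complex bilinear. Thus $\sigma(X)\perp X,JX$, and $\|\sigma(X)\|^2=\frac12\sum_i|\tau_{i1}^1|^2$ for a unit vector $X$. Put
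\begin{equation}
H_*(X)=R^L(X,JX,JX,X)+\tfrac32\|\sigma(X)\|^2.
\end{equation}
If $J$ is integrable, then $\tau'=\tau$, $H=H_1$ and $R^L(X,JX,JX,X)=H_{1/2}(X)$ (see \cite[Lemma 2.3]{YZ} and its proof). Hence $H_*=H_{-1/4}$ in that case.

\begin{lem}\label{lem-barrier}
Let $\gamma:[0,l]\to M$ be a normal minimal geodesic from $o$ to $x$, $T=\gamma'(l)$, and $\mathcal A=\{T+W\ |\ W\perp T,JT\}$.
\begin{enumerate}
\item For each $\mu>\lambda(\gamma)$, there are $Z\in\mathcal A$ and a smooth function $\rho\geq r_o$ near $x$ with $\rho(x)=l$, $\nabla\rho(x)=T$ and $\Lv\rho(Z)<\mu$.
\item If $x$ is not a cut point of $o$, then $\lambda(\gamma)=\inf_{Z\in\mathcal A}\Lv r_o(Z)$.
\item If $\phi\in W^{1,2}([0,l])$, $\phi(0)=0$ and $\phi(l)=1$, then
$$\lambda(\gamma)\leq\int_0^l\left(\phi'^2-H(\gamma')\phi^2\right)dt.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose smooth $X,Y$ for which the expression in \eqref{eq-lambda} is less than $\mu$, and let $Z=X(l)$. Choose a linear map $W\mapsto X_W$ from $T_xM$ to smooth fields along $\gamma$ with $X_W(0)=0$, $X_W(l)=W$, $X_Z=X$ and $X_{JZ}=Y$. For small $W$, let $\rho(\exp_xW)$ be the length of $t\mapsto\exp_{\gamma(t)}X_W(t)$. The variation formulas give $\nabla\rho(x)=T$ and $\Hess(\rho)(W,W)=I(X_W)$. Now apply \eqref{eq-Levi}.

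(2) By the index lemma, $\Hess(r_o)(W,W)$ is the minimum of $I(X)$ subject to $X(0)=0$ and $X(l)=W$. Apply \eqref{eq-Levi} again.

(3) Take $X=\phi\gamma'$ and $Y=\phi J\gamma'$. Then $I(X)=0$, $\langle\sigma(T),T\rangle=0$, and $I(Y)$ is the stated integral.
\end{proof}

\begin{lem}\label{lem-short}
For each $C>0$ there are $l_0,C'>0$, depending only on $C$ and $n$, with the following property. If $\gamma$ is a normal geodesic of length $l\leq l_0$ along which $\|R^L\|,\|\tau\|,\|\nabla\tau\|\leq C$, then
\begin{equation}\label{eq-short}
\left|\lambda(\gamma)-\frac1l+\frac1{l^2}\int_0^lt^2H_*(\gamma'(t))dt\right|\leq C'l^2.
\end{equation}
\end{lem}
\begin{proof}
Let $Z(t)$ be the parallel field with $Z(l)=Z$. The Jacobi field with end values $0$ and $Z$ minimizes $I$. It differs from $\frac tlZ(t)$ by a field that vanishes at both ends and has derivative $O(l)\|Z\|$. So the minimum is $I(\frac tlZ(t))+O(l^3)\|Z\|^2$.

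Let $Z=T+W$ with $W\perp T,JT$. Since $\nabla J$ is controlled by $\tau$, the parallel transport of $JT$ to $\gamma(t)$ is $J\gamma'(t)+O(l)$. Moreover,
$$-\langle\sigma(Z),T\rangle=-\langle\tau'(T,W),T+W\rangle=\langle\sigma(T),W\rangle+O(\|W\|^2).$$
Therefore the infimum in \eqref{eq-lambda} subject to $X(l)=Z$ is
$$\frac{1+2\|W\|^2}l-\frac1{l^2}\int_0^lt^2R^L(\gamma',J\gamma',J\gamma',\gamma')dt+2\langle\sigma(T),W\rangle+O(l^2+\|W\|^2).$$
Minimizing the terms that contain $W$ gives
$$-\frac l2\|\sigma(T)\|^2+O(l^2)=-\frac1{l^2}\int_0^l\frac32t^2\|\sigma(\gamma')\|^2dt+O(l^2).$$
This proves \eqref{eq-short}.
\end{proof}

\section{A criterion for the three circle theorem}
In this section, we prove Theorem \ref{thm-criterion}. Throughout, $v$ is $C^2$ and $v'>0$. We need two lemmas for the necessity.
\begin{lem}\label{lem-bump}
Suppose that $x\neq o$ is not a cut point of $o$ and that $\Lv(v(r_o))$ is positive definite at $x$. Let $l=r_o(x)$. Then, for all small $\delta>0$, there is a continuous pluri-subharmonic $u:B_o(l+\delta)\to\R$ such that $M_o(u,r)$ is not convex in $v(r)$.
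\end{lem}
\begin{proof}
For small $s,\eta>0$, the function $w=v(r_o)-\eta r_x^2$ is $C^2$ and pluri-subharmonic near $\ol{B_x(s)}$. Let $b=v(l)-\eta s^2/2$. For small $\delta$, we have $w<b$ on $\p B_x(s)\cap B_o(l+\delta)$. So the function $u$ equal to $\max\{w,b\}$ in $B_x(s)$ and to $b$ elsewhere is continuous and pluri-subharmonic on $B_o(l+\delta)$. We have $M_o(u,l)=v(l)$, and $M_o(u,r)<v(r)$ for $r\neq l$ close to $l$. Thus $M_o(u,r)-v(r)$ has a strict local maximum, and cannot be convex in $v(r)$.
\end{proof}
The second lemma uses Hartogs domains in the manner of Bremermann \cite{Br}.
\begin{lem}\label{lem-Hartogs}
Let $J$ be integrable and $B_o(R)$ be Stein. Suppose that $\log M_o(|f|,r)$ is convex in $v(r)$ for every nonzero holomorphic $f$ on $B_o(R)$. Then so is $M_o(u,r)$ for every continuous pluri-subharmonic $u:B_o(R)\to\R$.
\end{lem}
\begin{proof}
Let $0<r_1<r_2<r_3<R$, and choose $x$ with $r_o(x)\leq r_2$ and $u(x)=M_o(u,r_2)$. The domain $\{(y,w)\in B_o(R)\times\C\ |\ |w|e^{u(y)}<1\}$ is locally pseudoconvex in a Stein manifold, hence Stein \cite{DG}. So it carries a holomorphic function $\sum a_m(y)w^m$ that is unbounded on the fiber over $x$. The radius of convergence over $x$ is then exactly $e^{-u(x)}$. Together with the Cauchy estimates, this gives
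$$\limsup_{m\to\infty}\frac1m\log|a_m(x)|=u(x),\qquad\limsup_{m\to\infty}\frac1m\log M_o(|a_m|,r)\leq M_o(u,r).$$
Apply the convexity inequality at $r_1,r_2,r_3$ to each nonzero $a_m$, divide by $m$, and take the upper limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
The sufficiency is a barrier argument, as in \cite{Ca,Liu,YZ}. Assume (1) for the geodesics from $o$, and let $0<r_1<r_3<R$. Since $M_o(u,r)$ is nondecreasing, we may assume $M_o(u,r_1)<M_o(u,r_3)$. Let $\ell$ be the affine function with $\ell(v(r_i))=M_o(u,r_i)$ for $i=1,3$. Put
$$\Phi(s)=\ell(s)+\e(s-v(r_1))(v(r_3)-s),\qquad F=\Phi\circ v,$$
with $\e>0$ so small that $F'>0$ on $[r_1,r_3]$.

Suppose that $u-F(r_o)$ has a positive maximum on $\{r_1\leq r_o\leq r_3\}$, attained at $x$. Then $l=r_o(x)\in(r_1,r_3)$. Let $\gamma$ be a normal minimal geodesic from $o$ to $x$. By (1) and $\Phi''<0$, there is $\mu>\lambda(\gamma)$ with $F''(l)+\mu F'(l)<0$. Take $\rho$ and $Z$ from Lemma \ref{lem-barrier}(1). Then $u-F(\rho)$ has a local maximum at $x$, while $\Lv(F(\rho))(Z)<0$ by \eqref{eq-chain}. This is a contradiction. Letting $\e\to0^+$, we get $M_o(u,r)\leq\ell(v(r))$ on $[r_1,r_3]$, which proves (2).

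Conversely, let $h=-v''/v'$, and suppose $\lambda(\gamma)>h(l)$ for a normal minimal geodesic of length $l<R_0$. Choose a small $\delta>0$ with $\lambda(\gamma)>h(l-2\delta)$. Put $p=\gamma(\delta)$, $o=\gamma(2\delta)$, $x=\gamma(l)$ and $T=\gamma'(l)$. Then $x$ is not a cut point of $p$ or of $o$. Extending fields by zero shows that $\lambda(\gamma|_{[\delta,l]})\geq\lambda(\gamma)$. By Lemma \ref{lem-barrier}(2), complex homogeneity and continuity,
$$\Lv r_p(Z)\geq\lambda(\gamma)\left(\langle Z,T\rangle^2+\langle JZ,T\rangle^2\right)\quad\text{for all }Z\in T_xM.$$
By the index lemma, $\Hess(r_o)\geq\Hess(r_p)$ at $x$. The inequality is strict on vectors not proportional to $T$, because a nonzero normal Jacobi field vanishing at $o$ has a corner when it is extended by zero. Hence $\Lv r_o(Z)>\Lv r_p(Z)$ for all $Z\neq0$. By \eqref{eq-chain}, $\Lv(v(r_o))$ is positive definite at $x$. By Lemma \ref{lem-bump}, (2) fails on a ball centered at $o$ of radius less than $l$. If this ball is Stein, then (2) fails for some $u=\log|f|$ by Lemma \ref{lem-Hartogs}.
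\end{proof}

\begin{rem}\label{rem-YZ}
The hypotheses of \cite[Theorem 1.3]{YZ} are $th(t)\to1$ as $t\to0^+$, $h'+h^2+H(\gamma')\geq0$, and $v''+hv'\leq0$. Let $\phi(t)=\exp(-\int_t^lh)$. Then $\phi=t^{1+o(1)}$ as $t\to0^+$, and $\phi'^2-H\phi^2\leq(h\phi^2)'$. So $\lambda(\gamma)\leq h(l)$ by Lemma \ref{lem-barrier}(3), and these hypotheses imply (1) of Theorem \ref{thm-criterion} for the geodesics from $o$.
\end{rem}

\section{Hermitian manifolds with nonnegative bisectional curvature}
In this section, we prove Theorem \ref{thm-bisec} and Corollary \ref{cor-dim}. We deform a geodesic holomorphically, and prescribe the velocity of the deformed curves instead of the variation field. The torsion then enters only through the coefficients of a linear ordinary differential equation, whose solution need not be estimated. Holomorphic jets adapted to the Chern connection were used for a related purpose by Demailly \cite{De}.
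\begin{lem}\label{lem-disc}
Let $M$ be a complete Hermitian manifold with nonnegative Chern bisectional curvature. Let $x\in M$, $a\in\C$, and let $p:(\C,0)\to M$ be a holomorphic germ. Then there is a holomorphic germ $x(s)$ with $x(0)=x$ and
$$r(p(s),x(s))\leq|e^{as}|\,r(p(0),x)+O(|s|^3).$$
\end{lem}
\begin{proof}
We may assume $x\neq p(0)$. Let $\gamma:[0,1]\to M$ be a minimal geodesic from $p(0)$ to $x$. By subdividing $\gamma$ and treating the pieces successively, we may assume that it lies in a holomorphic chart. In this chart, put
$$\gamma_s(t)=\gamma(t)+sV(t)+s^2W(t),\qquad S=e^{-as}\dot\gamma_s(t),$$
where the dot is $\p_t$. For each $t$, $S$ is a holomorphic section of $T^{1,0}M$ along the holomorphic curve $s\mapsto\gamma_s(t)$.

Let $\Gamma$ denote the Christoffel symbols of $D$. The conditions $D_sS=0$ and $D_sD_sS=0$ at $s=0$ read
$$\dot V+\Gamma(V,\dot\gamma)=a\dot\gamma,\qquad\dot W+\Gamma(W,\dot\gamma)=b(t),$$
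where $b$ is determined by $\gamma$, $V$ and $a$. These equations are linear. Solve them on $[0,1]$, with initial values such that $\gamma_s(0)=p(s)+O(|s|^3)$. Since $D_{\bar s}S=0$, we have at $s=0$
$$\p_s|S|^2=\p_s^2|S|^2=0,\qquad\p_s\p_{\bar s}|S|^2=-R(V,\ol V,S,\ol S)\leq0.$$
Hence $\|\dot\gamma_s\|\leq|e^{as}|\,\|\dot\gamma\|+O(|s|^3)$ uniformly in $t$. Take $x(s)=\gamma_s(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bisec}]
Assume (1). Closed balls are compact, so $U$ is upper semicontinuous. Let $\phi$ be a $C^2$ function with $\phi\geq U$ near $(p,\zeta)$ and equality at $(p,\zeta)$. We must show that its Levi form is nonnegative there. If $\zeta=0$, then $\phi$ also touches the pluri-subharmonic function $(p',\zeta')\mapsto u(p')$ from above, and we are done.

If $\zeta\neq0$, choose $x$ with $r(p,x)\leq|\zeta|$ and $u(x)=U(p,\zeta)$. Let $a\in\C$, let $p(s)$ be a holomorphic germ through $p$, and take $x(s)$ from Lemma \ref{lem-disc}. For some $C$,
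$$u(x(s))\leq U\left(p(s),\zeta e^{as}(1+C|s|^3)\right)\leq\phi(p(s),\zeta e^{as})+O(|s|^3),$$
with equality at $s=0$. The left side satisfies the sub-mean value inequality. Averaging over small circles gives $\p_s\p_{\bar s}\phi(p(s),\zeta e^{as})\geq0$ at $s=0$. The tangent vector $(p'(0),a\zeta)$ is arbitrary, so (2) holds. In particular, $U(o,\cdot)$ is radial and subharmonic, so $M_o(u,r)$ is convex in $\log r$.

Assume (2). Let $f$ be a local holomorphic function and $u=\Re f$. As $u$ is pluriharmonic, $(U(\cdot,\e)-u)/\e$ is pluri-subharmonic. It converges locally uniformly to $\|\nabla u\|$ as $\e\to0^+$. Thus $|df|^2$ is pluri-subharmonic. Given nonzero $\xi,\eta\in T^{1,0}_pM$, take holomorphic coordinates with $\xi=\p/\p z_1$. Choose the $2$-jet of $f$ at $p$ so that $df=g(\cdot,\bar\eta)$ and $f_{1j}=\Gamma_{1j}^kf_k$ for all $j$. Then $D_\xi df=0$, and
$$0\leq\p\dbar|df|^2(\xi,\bar\xi)=|D_\xi df|^2+R(\xi,\bar\xi,\eta,\bar\eta)=R(\xi,\bar\xi,\eta,\bar\eta).$$
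This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dim}]
Apart from the rigidity, the deductions are those of \cite{Liu}. The growth condition in (1) holds for every center $p$, because $M_p(u,r)\leq M_o(u,r+r(o,p))$. So the nondecreasing convex function $M_p(u,r)$ of $\log r$ is constant, and $u(p)=\sup_Mu$. For (2), the convex function $\log M_o(|f|,r)$ of $\log r$ has slope $\ord_o(f)$ at $-\infty$ and slope at most $\deg f$ at $+\infty$. By (2), an element of $\mathcal O_d(M)$ is determined by its $[d]$-jet at $o$. This gives \eqref{eq-dim}.

Suppose that equality holds for a positive integer $d$. Then every holomorphic $d$-jet at every point $o$ comes from $\mathcal O_d(M)$. Given a unit vector $X\in T_oM$, take holomorphic coordinates centered at $o$ with $g(o)=|dz|^2$ and $X=(1,0,\cdots,0)$. Choose $f\in\mathcal O_d(M)$ with $f=z_1^d+O(|z|^{d+1})$. The function $\log M_o(|f|,r)-d\log r$ is convex in $\log r$, is bounded above, and tends to $0$ as $r\to0^+$. So it vanishes. Thus $|f|\leq r_o^d$, with equality at some point $x_l$ of each sphere $\{r_o=l\}$.

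For small $l$, let $\gamma_l$ be the normal minimal geodesic from $o$ to $x_l$. Since $\log|f|$ is pluriharmonic near $x_l$, we have $\Lv(\log r_o)\geq0$ at $x_l$. So $\lambda(\gamma_l)\geq1/l$ by Lemma \ref{lem-barrier}(2), and Lemma \ref{lem-short} gives $H_{-1/4}(\gamma_l'(0))\leq O(l)$. Since $|z_1(x_l)|/l\to1$, the complex line spanned by $\gamma_l'(0)$ tends to that spanned by $X$. Therefore
$$H_0(X)+\tfrac12\|\sigma(X)\|^2\leq0.$$
As $H_0\geq0$, we get $\sigma\equiv0$. Replacing $W$ by $JW$ in $\langle\tau(W,Z),Z\rangle=0$, we see that the Hermitian product of $\tau(W,Z)$ with $Z$ vanishes for all $Z$. So the complex linear map $\tau(W,\cdot)$ is zero, and $g$ is K\"ahler. By \cite[Theorem 4]{Liu}, a complete K\"ahler manifold with nonnegative holomorphic sectional curvature and equality in \eqref{eq-dim} for a positive integer $d$ is holomorphically isometric to $\C^n$.
\end{proof}

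\section{Optimal constants in the three circle theorem and its converse}
In this section, we prove Theorem \ref{thm-optimal}. Let $\B_r=\{|z|<r\}\subset\C^n$. We identify real tangent vectors with elements $V\in\C^n$, write $g(V,V)=N(V,\ol V)=\sum N_{i\bar j}V_i\ol{V_j}$, and regard $H_c$ as a function of the direction. For a unit vector $V$, the coordinate expressions of $R$ and $\tau$ give
\begin{equation}\label{eq-Hc}
\begin{split}
\tfrac12H_c(V)=&-\p_V\dbar_VN(V,\ol V)+\|\p_VN(V,\ol{\,\cdot\,})\|^2\\
&-c\,\|\p_{\,\cdot\,}N(V,\ol V)-\p_VN(\,\cdot\,,\ol V)\|^2.
\end{split}
\end{equation}
Here $V$ is held constant, $\p_V=\sum V_i\p/\p z_i$, and the norms are those dual to $N$. The real part of the last functional is $\langle\sigma(V),\cdot\rangle$. Consequently, the curvature $\tilde H_c$ of $e^{-\psi}g$ satisfies
\begin{equation}\label{eq-conf}
e^{-\psi}\tilde H_c(V)=H_c(V)+2\p_V\dbar_V\psi+2c\langle\sigma(V),\nabla\psi\rangle-\tfrac c2\|(\nabla\psi)^\perp\|^2,
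\end{equation}
where $\perp$ is the component orthogonal to $V$ and $JV$.

\begin{lem}\label{lem-extend}
Let $0\leq c\leq1$. A Hermitian metric $g$ on $\ol{\B}_4$ that has $H_c>0$ and is sufficiently $C^2$-close to $|dz|^2$ agrees on $\B_2$ with a complete Hermitian metric on $\C^n$ with $H_c>0$.
\end{lem}
\begin{proof}
Let $t=\log|z|^2$. Fix a smooth function $\varphi(t)$ with $\varphi=0$ for $|z|\leq2$, with $\varphi''>0$ and $\varphi'\leq\frac14$ for $|z|>2$, and with $\varphi''\geq\varphi'$ for $2\leq|z|\leq4$. Using a fixed cut-off function, form a metric $\hat g$ equal to $g$ on $\B_3$ and to $|dz|^2$ outside $\B_4$. Then $e^{-\varphi}\hat g$ is complete. With $p=\p_Vt$ and $|V|$ the Euclidean norm,
$$\p_V\dbar_V\varphi=\varphi''|p|^2+\varphi'\left(|V|^2|z|^{-2}-|p|^2\right).$$
For $|z|\geq4$, the right side of \eqref{eq-conf} is therefore
$$2\varphi''|p|^2+2(\varphi'-c\varphi'^2)\left(|z|^{-2}-|p|^2\right)>0.$$
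For $2\leq|z|\leq4$, its last three terms add up to at least $(2-2\varphi'-o(1))\varphi'|z|^{-2}\geq\varphi'/16$, where $o(1)\to0$ as $g\to|dz|^2$ in $C^2$. This suffices on $\B_3$, where $\hat g$ has $H_c>0$. It also suffices for $3\leq|z|\leq4$, where $\hat g$ has $H_c=o(1)$ and $\varphi'$ has a fixed positive lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-optimal}(1)]
The case $c\geq1$ follows from Theorem \ref{thm-YZ}, or from Remark \ref{rem-YZ}. Since $H_c$ is nonincreasing in $c$, it remains to construct the example for $0\leq c<1$.

\emph{Step 1. Metrics with $r_0=|z|$.} Consider the harmonic function and the vector field
$$a(\zeta)=2\zeta-\tfrac32\zeta^2-\bar\zeta+\tfrac12\bar\zeta^2,\qquad\nu=(-\bar z_2,\bar z_1,0,\cdots,0).$$
For small $\e$, define a metric on $\ol\B_4$ by
\begin{equation*}
\begin{split}
N_\e(V,\ol V)&=|V+\e\,a(z_1)V_1\nu|^2\\
&=|V|^2+2\e\,\Re\!\left(aV_1\ol{(z_1V_2-z_2V_1)}\right)+\e^2|a|^2(|z_1|^2+|z_2|^2)|V_1|^2.
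\end{split}
\end{equation*}
The complex multiples of $\nu$ are tangent to the spheres about $0$. So the isometry $V\mapsto V+\e aV_1\nu$ from $N_\e$ to the Euclidean norm preserves the covector $d|z|$. Hence $|z|$ has unit gradient for $N_\e$, and it is the distance from $0$.

\emph{Step 2. Their curvature.} Along a complex line with direction $V$, the function $z_1V_2-z_2V_1$ is constant and $a(z_1)$ is harmonic. So the term of order $\e$ in \eqref{eq-Hc} vanishes. Thus $H_c=2\e^2Q(z,V)+O(\e^3)$ for a smooth function $Q$ on $\ol\B_4\times\{|V|=1\}$.

Let $e=(1,0,\cdots,0)$. We have $(N_\e)_{1\bar2}=\e a\bar z_1$ and
$$(N_\e)_{1\bar1}=1-2\e\,\Re(a\bar z_2)+\e^2|a|^2(|z_1|^2+|z_2|^2).$$
By \eqref{eq-Hc},
$$Q_0(\zeta):=Q(\zeta e,e)=-\p_\zeta\p_{\bar\zeta}|\zeta a|^2+|\zeta a_\zeta|^2-c\,|2a+\bar\zeta a_{\bar\zeta}|^2,$$
where
$$\p_\zeta\p_{\bar\zeta}|\zeta a|^2=|a+\zeta a_\zeta|^2+|\zeta a_{\bar\zeta}|^2+2\Re(\bar a\bar\zeta a_{\bar\zeta}).$$
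For real $\zeta=t$, we have $a=t-t^2$, $\bar\zeta a_{\bar\zeta}=-a$ and $\zeta a_\zeta=a+ta'$. So $Q_0(t)=-(2+c)a^2-2taa'$, and
\begin{equation}\label{eq-105}
\int_0^1t^2Q_0(t)dt=\int_0^1\left((1-c)t^2a^2-(t^3a^2)'\right)dt=\frac{1-c}{105}.
\end{equation}

\emph{Step 3. A conformal correction.} Choose a real polynomial $\psi$ on $\C$ with $\psi_{\zeta\bar\zeta}=Q_0-\frac{1-c}{70}$. Write $z=(z_1,z')$ and put
$$\Psi=\psi(z_1)-A|z'|^2(1+|z_1|^2).$$
Then
$$Q-\p_V\dbar_V\Psi=Q-\psi_{\zeta\bar\zeta}(z_1)|V_1|^2+A\left(|V'|^2+|z_1V'+V_1z'|^2\right).$$
The coefficient of $A$ vanishes only when $z'=0$ and $V'=0$. There the expression equals $\frac{1-c}{70}>0$. By compactness, we can fix $A$ so that it is positive on $\ol\B_4\times\{|V|=1\}$. By \eqref{eq-conf}, the metric $e^{\e^2\Psi}N_\e$ has
$$H_c=2\e^2(Q-\p_V\dbar_V\Psi)+O(\e^3)>0$$
for small $\e>0$. Let $g_\e$ be the complete metric given by Lemma \ref{lem-extend}.

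\emph{Step 4. Failure of the three circle theorem.} For small $(\e,s)$, the squared distance from $0$ for $e^{s\Psi}N_\e$ is smooth in $(\e,s,z)$ for $|z|\leq\frac74$, since it is computed from the inverse of the exponential map. For $s=0$ it is $|z|^2$ by Step 1. Its $s$-derivative at $\e=s=0$ is $|z|^2\int_0^1\Psi(tz)dt$, by the first variation of energy. So the distance $r_0$ of $g_\e$ satisfies
$$\log r_0^2=\log|z|^2+\e^2\int_0^1\Psi(tz)dt+O(\e^3)$$
in $C^2$ near $e$. By \eqref{eq-105}, $\int_0^1t^2\psi_{\zeta\bar\zeta}(t)dt=\frac{1-c}{210}$. Hence the complex Hessian of $\log r_0^2$ at $e$ is
$$\begin{pmatrix}\frac{1-c}{210}\e^2+O(\e^3)&O(\e^2)\\O(\e^2)&I_{n-1}+O(\e^2)\end{pmatrix},$$
which is positive definite for small $\e>0$. Since $r_0^2$ is $C^2$-close to $|z|^2$ on $\B_{7/4}$, the balls $B_0(R)$ with $R<\frac32$ are convex domains, hence Stein. By Lemma \ref{lem-bump} and Lemma \ref{lem-Hartogs}, the three circle theorem fails for a holomorphic function on one of them.
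\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-optimal}(3)]
Let $g$ be the germ. After a linear change of coordinates, $g(0)=|dz|^2$. By \eqref{eq-conf}, passing from $g$ to $e^{-A|z|^2}g$ raises every $H_c$ at $0$ by $2A$. Fix $A>0$ such that the new germ has $H_1>0$. By a dilation and Lemma \ref{lem-extend}, it extends to a complete metric $g_1$ on $\C^n$ with $H_1>0$.

We now undo the conformal change on a very small ball. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. For small $\delta>0$, put
$$\psi_\delta=A|z|^2\chi\left(\frac{\log|z|}{\log\delta}\right),\qquad g_\delta=e^{\psi_\delta}g_1.$$
Then $g_\delta=g$ on $\B_{\delta^2}$ and $g_\delta=g_1$ outside $\B_\delta$. As $\delta\to0^+$, $\psi_\delta\to0$ in $C^1$, and the second derivatives of $\psi_\delta$ are $\chi$ times those of $A|z|^2$, up to $O(1/|\log\delta|)$. By \eqref{eq-conf}, the curvature $H_{-1/4}$ of $g_\delta$ on $\B_\delta$ is at least that of $g$ at $0$ minus $o(1)$.

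Let $K$ be the closed $g_1$-ball of radius $2$ about $0$. We conclude that there are $\eta,C>0$, independent of small $\delta$, such that $g_\delta$ satisfies
$$H_{-1/4}\geq\eta\ \text{ and }\ |H_1|,\|R^L\|,\|\tau\|,\|\nabla\tau\|\leq C\ \text{ on }K,$$
and $H_1\geq\eta$ on $K\setminus\B_\delta$. Take $l_0,C'$ from Lemma \ref{lem-short}, and decrease $l_0$ so that $l_0\leq1$ and $C'l_0\leq\eta/3$.

By Theorem \ref{thm-criterion}, it suffices to show $\lambda(\gamma)\leq1/l$ for each normal minimal geodesic $\gamma:[0,l]\to(\C^n,g_\delta)$. Lemma \ref{lem-barrier}(3) with $\phi=t/l$ gives this whenever $\int_0^lt^2H_1(\gamma')dt\geq0$. So we may assume that $\gamma$ meets $\B_\delta$. If $l\leq l_0$, then $\gamma$ lies in $K$, and by \eqref{eq-short}
$$\lambda(\gamma)\leq\frac1l-\frac{\eta l}3+C'l^2\leq\frac1l.$$
Let $l>l_0$. By minimality, the times at which $\gamma$ is in $\B_\delta$ lie in an interval of length at most $3\delta$. Choose $[b-l_0,b]\subset[0,l]$ containing them. This part of $\gamma$ lies in $K$, so
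$$\int_0^lt^2H_1(\gamma')dt\geq\left(\frac{\eta l_0}3-3\delta(C+\eta)\right)b^2.$$
The right side is positive once $\delta$ is small, independently of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-optimal}(2)]
Suppose that $M$ satisfies the three circle theorem, and let $X\in T_oM$ be a unit vector. All sufficiently small balls with center near $o$ are convex in a holomorphic chart, hence Stein. So the proof of Theorem \ref{thm-criterion} gives $\lambda(\gamma)\leq1/l$ for the geodesic with $\gamma'(0)=X$ and small length $l$. By Lemma \ref{lem-short},
$$\lambda(\gamma)=\frac1l-\frac l3H_{-1/4}(X)+O(l^2).$$
Thus $H_c(X)\geq H_{-1/4}(X)\geq0$ for $c\leq-\frac14$.

Now let $c>-\frac14$, and consider the germ $e^{-\psi}|dz|^2$ with
$$\psi=2\Re z_2+\kappa|z_1|^2+A|z'|^2.$$
By \eqref{eq-conf}, $H_{c'}(e)=2(\kappa-c')$ at $0$ for every $c'$. Fix $\kappa\in(-\frac14,c)$, so that $H_c(e)<0<H_{-1/4}(e)$. For large $A$, $H_{-1/4}$ is positive in all directions at $0$. By (3), this germ occurs in a complete manifold satisfying the three circle theorem.
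\end{proof}
\begin{rem}
The same argument gives a converse without integrability. If a complete almost Hermitian manifold satisfies (2) of Theorem \ref{thm-criterion} with $v=\log$, then $H_*\geq0$.
\end{rem}

\section{Hermitian manifolds with positive Chern holomorphic sectional curvature}
In this section, we prove Theorem \ref{thm-large}. Put $\mathcal R(V)=\frac12H_0(V)\|V\|^4$. For a holomorphic curve $z(\zeta)$ we have $\p_\zeta\p_{\bar\zeta}\|z_\zeta\|^2=\|D_\zeta z_\zeta\|^2-\mathcal R(z_\zeta)$. So
\begin{equation}\label{eq-min}
\mathcal R(V)=-\min\p_\zeta\p_{\bar\zeta}\|z_\zeta\|^2(0),
\end{equation}
the minimum being over the holomorphic germs with $z_\zeta(0)=V$.

On $\C^2\setminus\{0\}$, let $t=\log|z|^2$, $p=\p t$ and $q=(z_1dz_2-z_2dz_1)/|z|^2$. For $m>0$, consider the dilation invariant metric
$$h=h(z)=|p|^2+|q+mp|^2.$$
The existence of dilation invariant metrics with $H_0>0$ is due to Lin-Ren \cite{LR}, who even obtain positive real bisectional curvature. We need the following quantitative statement.
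\begin{lem}\label{lem-Hopf}
For each $\beta\in(0,1)$, there are $m,\eta>0$ such that $e^{\varphi(t)}h$ has $H_0>0$ wherever $\varphi'\leq\beta$ and $\varphi''\leq\eta$.
\end{lem}
\begin{proof}
Along a holomorphic curve, let $x=(p,q)\in\C^2$ be the values of the two forms on $z_\zeta$, and let $jx=(\bar q,-\bar p)$. Let $(\cdot,\cdot)$ be the Hermitian product on $\C^2$ with $\|x\|^2=|p|^2+|q+mp|^2$. Direct differentiation gives $p_{\bar\zeta}=|q|^2$ and $q_{\bar\zeta}=-\bar pq$. Hence
$$x_{\bar\zeta}=q\,jx,\qquad x_{\zeta\bar\zeta}=q_\zeta\,jx-|q|^2x,$$
and
$$\p_\zeta\p_{\bar\zeta}\|x\|^2=\|x_\zeta\|^2+2\Re\!\left(q_\zeta(jx,x)\right)+|q|^2\|jx\|^2-2|q|^2\|x\|^2.$$
The vector $x_\zeta(0)$ is arbitrary, and the functional $x\mapsto q$ has squared norm $1+m^2$. By \eqref{eq-min},
$$\mathcal R=(1+m^2)|(jx,x)|^2+|q|^2\left(2\|x\|^2-\|jx\|^2\right).$$
Choose $m>0$ so small that $\|jx\|^2<(2-\beta)\|x\|^2$ for $x\neq0$. When $q=0$, we have $|(jx,x)|=m|p|^2$. So $\mathcal R-\beta|q|^2\|x\|^2\geq2\eta\|x\|^4$ for some $\eta>0$. Since $\p_\zeta\p_{\bar\zeta}\varphi(t)=\varphi'|q|^2+\varphi''|p|^2$, the lemma follows from \eqref{eq-conf}.
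\end{proof}

Fix $\beta=1/(1+\e)$ and the corresponding $m,\eta$. Let $z:\widehat\C^2\to\C^2$ be the blow-up of the origin, with exceptional curve $E$. Let $w$ be the chart in which $z=(w_1w_2,w_1)$, and let $P$ be $\widehat\C^2$ with the point $w=0$ removed.
\begin{lem}\label{lem-block}
$P$ has a Hermitian metric with $H_0>0$ that equals $h(w)$ for small $|w|$ and $h(z)$ for large $|z|$.
\end{lem}
\begin{proof}
Start with any metric $g_0$ equal to $h(w)$ for $|w|\leq\frac12$ and to $h(z)$ for $|z|\geq1$. On $E\cap P\cong\C$, the part $0<|w_2|\leq\frac12$ is a flat half-cylinder. Closing it with a rotationally symmetric convex cap, we find a smooth $\psi_0$ on $E\cap P$ that vanishes for $|w_2|\leq\frac14$, such that $e^{-\psi_0}g_0|_E$ has positive Gauss curvature elsewhere. Extend $\psi_0$ to a function with compact support in $P\cap\{|z|<1\}$, and put $g_1=e^{-\psi_0}g_0$.

The metric $g_1$ has $H_0>0$ on vectors tangent to $E$. For $|w_2|\leq\frac14$, this follows from \eqref{eq-conf} and Lemma \ref{lem-Hopf}. Elsewhere, $H_0$ is at least the Gauss curvature of $E$. Moreover, $g_1$ has $H_0>0$ outside a compact subset of $P$. The Levi form of $|z|^2$ is nonnegative and vanishes only on vectors tangent to $E$. By \eqref{eq-conf} and compactness, $e^{-A|z|^2}g_1$ has $H_0>0$ on $P$ for large $A$.

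It remains to restore the two ends. As $w\to0$, the function $A|z|^2$ and its first two derivatives tend to $0$ with respect to $h(w)$, and $h(w)$ has $H_0$ bounded below by a positive constant. So we can cut off $A|z|^2$ in a shell $\delta<|w|<2\delta$ with $\delta$ small. For $|z|\geq1$, the metric is $e^{\varphi(t)}h$ with $\varphi=-Ae^t$. Modify $\varphi$ for $t\geq1$ as follows. Let $\varphi'$ increase slowly to a small positive value, keep it there until $\varphi$ is close to $0$, and then decrease it to $0$, so that $\varphi=0$ for large $t$. This can be done with $\varphi'\leq\beta$ and $\varphi''\leq\eta$. Lemma \ref{lem-Hopf} completes the proof.
\end{proof}

We glue copies of $P$ along spherical shells, following Kato \cite{Ka}. The function $G$ below is the known Green function of this construction (see \cite{DO}).
\begin{proof}[Proof of Theorem \ref{thm-large}]
Since $\mathcal R$ is additive on products, we may multiply by $\C\mathbb P^{n-2}$ and rescale. So let $n=2$.

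Choose $\Lambda\geq4$ such that the metric of Lemma \ref{lem-block} is $h(w)$ for $|w|<2/\Lambda$ and $h(z)$ for $|z|>\Lambda/2$. For $k\in\mathbb Z$, let $P_k$ be a copy of $\{|z|<2\Lambda\}\setminus\{|w|\leq1/(2\Lambda)\}$, with maps $z^{(k)}$ and $w^{(k)}$. Glue the shell $\Lambda/2<|z^{(k)}|<2\Lambda$ of $P_k$ to the inner shell of $P_{k+1}$ by the isometry $w^{(k+1)}=\Lambda^{-2}z^{(k)}$. On the overlap,
\begin{equation}\label{eq-F}
z^{(k+1)}=F(z^{(k)}),\qquad F(z)=(\Lambda^{-4}z_1z_2,\Lambda^{-2}z_1).
\end{equation}

(1) The shift acts isometrically and cocompactly on $\bigcup_{k\in\mathbb Z}P_k$. So this surface is complete, and $H_0$ has a positive lower bound. Let $\alpha=\frac{1+\sqrt5}2$ and
$$G(z)=\alpha\log|z_1|+\log|z_2|-2\alpha^4\log\Lambda.$$
From $\alpha^2=\alpha+1$ we get $G\circ F=\alpha G$. Also $G<0$ for $|z|<2\Lambda$. Hence the functions $\exp(\alpha^{-k}G(z^{(k)}))$ on $P_k$ define a nonconstant continuous pluri-subharmonic function with values in $[0,1)$.

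(2) Let $M$ be the union of the $P_k$ with $k\leq0$, where $P_0$ is not truncated at $|z|=2\Lambda$. On the outer end of $P_0$, replace $h$ by $e^{\varphi(t)}h$, where $\varphi=0$ at first and $\varphi'$ increases slowly from $0$ to $\beta$. Then $M$ is complete, and $H_0>0$ by Lemma \ref{lem-Hopf}. On this end, the distance from a fixed point is comparable to $|z^{(0)}|^\beta$.

By \eqref{eq-F}, $f=z_1^{(0)}$ extends holomorphically to $M$: on $P_{-k}$ it is the first component of the iterate $F^k(z^{(-k)})$. Since $F$ maps $\B_{2\Lambda}$ into itself, $f$ is bounded on $\bigcup_{k<0}P_k$. Thus $f\in\mathcal O_{1/\beta}(M)=\mathcal O_{1+\e}(M)$. The first component of $F^k$ is a monomial of degree at least $k+1$. So $f$ vanishes to order at least $k+1$ at the points of $P_{-k}$ that lie on the exceptional curve. This completes the proof.
\end{proof}

\end{document}
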